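\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Minimal 3-partitions of tori and cylinders]
{Spectral minimal 3-partitions of flat tori and Neumann cylinders: the sharp transition value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider partitions of the flat torus with sides $1$ and $b$ into three cells, and minimize the largest of their first Dirichlet eigenvalues. We prove that the three strips of width $1/3$ form a minimal partition if and only if $b\le 1/\sqrt2$, which settles the three-cell case of a conjecture of Bonnaillie-No\"el and L\'ena. For a flat cylinder of circumference $1$ with Neumann boundary conditions, the transition takes place at height $1/\sqrt8$. In both cases, the strips remain minimal exactly as long as their energy is the third eigenvalue of an Aharonov--Bohm operator with half-integer circulation. No assumption is made on the topology of the competing cells.
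\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We are concerned with spectral minimal partitions of the flat torus and of the flat cylinder
\[
T_b:=(\R/\Z)\times(\R/b\Z),\qquad C_h:=(\R/\Z)\times[0,h],\qquad b,h>0 .
\]
Let $M$ be one of these surfaces. For a nonempty, relatively open set $\Omega\subset M$, let
\[
\lambda_1(\Omega):=\inf\left\{\frac{\int_M|\nabla v|^2}{\int_M v^2}:\ v\not\equiv0\text{ is Lipschitz with compact support in }\Omega\right\}.
\]
This corresponds to Dirichlet conditions on the relative boundary of $\Omega$ and to Neumann conditions on $\Omega\cap\partial M$. A \emph{$k$-partition} of $M$ is a family of $k$ pairwise disjoint, nonempty, connected, relatively open sets $\Omega_1,\dots,\Omega_k$, called cells. It is \emph{minimal} if it attains
\[
\mathfrak L_k(M):=\inf_{\Omega_1,\dots,\Omega_k}\ \max_{1\le i\le k}\lambda_1(\Omega_i).
\]
When $M$ is thin, the natural candidate consists of the strips
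\begin{equation}\label{eq:strips}
\Big\{(x_1,x_2)\in M:\ \tfrac{i-1}k<x_1<\tfrac ik\Big\},\qquad i=1,\dots,k,
\end{equation}
each of which has first eigenvalue $k^2\pi^2$. We ask how thin $M$ has to be for \eqref{eq:strips} to be minimal.

The existence and regularity of optimal partitions were studied in \cite{CL,CTV,HHT09}. By \cite{HHT09}, the nodal domains of an eigenfunction form a minimal partition precisely when the eigenfunction attains equality in Courant's theorem. Few non-nodal minimal partitions have been identified. The minimal $3$-partition of the sphere was found in \cite{HHT10} and that of the disk in \cite{Su}, while the optimality of the hexagonal tiling was recently proved in \cite{Zh}.

On the torus, the question was raised by Helffer and Hoffmann-Ostenhof \cite{HH14}. Let $b_k$ be the \emph{transition value}, that is, the supremum of those $b$ for which \eqref{eq:strips} is a minimal partition of $T_b$. It is shown in \cite{HH14} that $b_k=2/k$ for even $k$, when the strips are nodal domains, and that $b_k\ge1/k$ for odd $k$. For odd $k\ge3$, Bonnaillie-No\"el and L\'ena \cite{BL} proved that $b_k\le 2/\sqrt{k^2-1}$ and conjectured, with numerical support, that equality holds. The lower bound was slightly improved in \cite{Le}, where it is observed that new ideas are needed to reach the conjectured value; see \cite[Conjecture 2.4]{Le}. For the Neumann cylinder, the minimality of three strips was obtained in \cite{HH13} for $h\le1/\sqrt{20}$. The improvement of such conditions appears among the open problems in \cite[Section 6.2]{BHH}.

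Our first result proves the conjecture for three cells. Larger odd values of $k$ are not considered in this paper.

\begin{theorem}\label{t:torus}
The partition \eqref{eq:strips} with $k=3$ is minimal in $T_b$ if and only if $b\le1/\sqrt2$. In particular,
\[
b_3=\frac1{\sqrt2}\qquad\text{and}\qquad \mathfrak L_3(T_b)=9\pi^2\quad\text{for every }b\le\frac1{\sqrt2}.
\]
If $b<1/\sqrt2$, it is the only minimal $3$-partition, up to translations and null sets.
\end{theorem}

The problem on the cylinder has an equally complete answer.

\begin{theorem}\label{t:cylinder}
The partition \eqref{eq:strips} with $k=3$ is minimal in $C_h$ if and only if $h\le1/\sqrt8$. If $h<1/\sqrt8$, it is the only minimal $3$-partition, up to translations and null sets.
\end{theorem}

These thresholds have a magnetic meaning. Consider on $T_b$ the Aharonov--Bohm operator $(i\nabla+A)^2$ with $A=(\pi,0)$, whose circulation along horizontal circles is $1/2$ in units of $2\pi$. A gauge transformation turns it into the Laplacian on functions which change sign across a vertical circle; see \cite{HHOO}. Its eigenvalues are $\pi^2(m^2+4n^2/b^2)$, with $m,n\in\Z$ and $m$ odd, so the third one equals $9\pi^2$ if and only if $b\le1/\sqrt2$. If $A$ can be gauged away in each cell of a $3$-partition, the min-max principle bounds the energy of the partition from below by this eigenvalue. This is the covering argument of \cite{HH13,HH14}; see \cite{BCCM} for a general homological formulation.

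The argument gives nothing if a cell winds horizontally around the torus, and the restrictions in \cite{HH13,HH14,Le} serve to exclude such cells. We prove instead an inequality which makes no reference to topology. Let $\Sc:=\R/\pi\Z$ and $\T:=\Sc\times(\R/2\pi\Z)$, with coordinates $(x,\theta)$. We write $\av{\,\cdot\,}$ for the mean value with respect to $\theta$, and set
\begin{equation}\label{eq:Q}
Q(v):=\int_\Sc\av{(\partial_xv)^2+8(\partial_\theta v)^2-9v^2}\,dx .
\end{equation}

\begin{theorem}\label{t:main}
Let $u_1,u_2,u_3$ be nonnegative Lipschitz functions on $\T$ such that $u_iu_j\equiv0$ for $i\ne j$. Then $Q(u_i)\ge0$ for at least one index $i$.
\end{theorem}

The proof produces amplitudes $c_i\ge0$, not all zero, with $\sum_iQ(c_iu_i)\ge0$. Let us say that a component \emph{dominates} on a vertical circle if its mean there exceeds the sum of the means of the other two. A topological argument selects the amplitudes so that no component dominates on an arc longer than $\pi/3$. This controls the Fourier mode of order zero in $\theta$.

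The main difficulty lies in the modes of order $\pm1$. They provide vertical energy $8$ instead of $9$, and the missing unit would normally come from antiperiodicity in $x$, which is not available. We recover it by considering the horizontal circles at heights $\theta$ and $\theta+\pi$ together. When antiperiodicity fails for such a pair, we find points at which the odd part in $\theta$ is bounded by the even part. The latter is controlled by the energy left over in the mode of order zero and by the large energy of the other even modes. The estimates involve finitely many values of elementary functions, which are recorded where they are used.

Two known ideas underlie the construction. The first is to regard a segregated triple as a map into a tripod and to work with the differences $u_i-\sum_{j\ne i}u_j$, as in \cite{CL,CTV}. The second is the use of barycenters in trees, together with the device of closing a polygon to reduce a Poincar\'e inequality for tree-valued maps to the Euclidean one; see \cite{IN,St}. We use both in an elementary and self-contained form.

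Section \ref{sec:prelim} fixes the notation and lists some one-dimensional inequalities. The amplitudes are chosen in Section \ref{sec:ampl}, which leads to an alternative between short and long arcs of domination. These two cases are treated in Sections \ref{sec:short} and \ref{sec:long}. The three theorems are proved in Section \ref{sec:proofs}. Appendix \ref{sec:app} states the two classical results that we quote.

\section{Preliminaries}\label{sec:prelim}

\subsection{Segregated triples}
Let $u_1,u_2,u_3$ be as in Theorem \ref{t:main}. Whenever the letters $i,j,m$ appear together, they denote the indices $1,2,3$ in some order. We define
\begin{equation}\label{eq:fg}
a_i:=\av{u_i},\qquad f_i:=u_i-u_j-u_m,\qquad g_i:=\av{f_i}=a_i-a_j-a_m .
\end{equation}
Since $g_i+g_j=-2a_m\le0$, the three open sets $\{g_i>0\}\subset\Sc$ are pairwise disjoint. Their connected components will be called \emph{dominated arcs}.

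If $\omega_1,\omega_2,\omega_3$ are complex numbers of modulus one and $F=\sum_i\omega_iu_i$, then $|F|^2=\sum_iu_i^2$. Moreover $|\partial F|^2=\sum_i(\partial u_i)^2$ almost everywhere on each coordinate circle, where $\partial$ is the derivative along that circle.

For a function $v$ on $\T$ we put $v^*(x,\theta):=v(x,\theta+\pi)$, and
\[
v_{\rm e}:=\tfrac12(v+v^*),\qquad v_{\rm o}:=\tfrac12(v-v^*).
\]
Expanding in Fourier series, every complex Lipschitz function $w$ of $\theta$ with $\av w=0$ satisfies
\begin{equation}\label{eq:vertical}
8\av{|\partial_\theta w|^2}\ge 8\av{|w|^2}+24\av{|w_{\rm e}|^2}.
\end{equation}

\subsection{One-dimensional inequalities}
For an arc $J$ and a real $v\in H^1(J)$, let
\[
q^0_J(v):=\int_J(v'^2-9v^2),\qquad q^1_J(v):=\int_J(v'^2-v^2),\qquad q^2_J(v):=\int_J(v'^2+23v^2).
\]
These are the forms induced by $Q$ on the modes of order $0$, $1$ and $2$. We also set
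\[
N(L):=\sqrt{23}\tanh(\sqrt{23}\,L),\qquad
\Gamma_s(t):=\frac{\sin 3t\,\sin3(s-t)}{3\sin3s}\quad\Big(0<s<\frac\pi3,\ 0\le t\le\frac s2\Big).
\]
The function $N$ is increasing and concave. From $\sin(\alpha-\alpha')\sin(\alpha+\alpha')\le\sin^2\alpha\cos^2\alpha'$ we obtain
\begin{equation}\label{eq:Gamma}
\Gamma_s(t)\le\tfrac16\tan\tfrac{3s}2\,\cos^23\big(\tfrac s2-t\big).
\end{equation}

\begin{lemma}\label{l:1d}
Let $J=[0,L]$ and $v\in H^1(J)$.
\begin{enumerate}[\rm(i)]
\item If $L<\pi$, then
\[
q_J^1(v)\ge\cot L\,\big(v(0)^2+v(L)^2\big)-\frac{2v(0)v(L)}{\sin L}\ge-\tan\frac L2\,\big(v(0)^2+v(L)^2\big).
\]
\item $q^2_J(v)\ge N(L)\,v(0)^2$ and $q^2_J(v)\ge N(L/2)\big(v(0)^2+v(L)^2\big)$.
\item If $v\in H^1_0(J)$ and $L\le\pi/3$, then $q^0_J(v)\ge0$. If moreover $L\le s<\pi/3$ and $y\in J$ has distance $t$ from $\partial J$, then $v(y)^2\le\Gamma_s(t)\,q_J^0(v)$.
\item Let $\chi:J\to[0,1]$ be measurable and let $\varphi_1,\varphi_2\in[0.215,\pi/2]$ satisfy $\int_J(1-\chi)\le\pi-\varphi_1-\varphi_2$. Then
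\[
q^1_J(v)+23\int_J\chi v^2+\cot\varphi_1\,v(0)^2+\cot\varphi_2\,v(L)^2\ge0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (i)--(iii) follow by minimizing the forms with prescribed point values. In (iii) one first extends $v$ by zero, beyond the endpoint farther from $y$, to an interval of length $s$.

For every Lipschitz function $\psi$, expanding $\int_J(v'-\psi v)^2\ge0$ gives
\begin{equation}\label{eq:riccati}
\int_J\big(v'^2+(\psi'+\psi^2)v^2\big)+\psi(0)v(0)^2\ge\psi(L)v(L)^2 .
\end{equation}
To prove (iv), take $\psi=\cot U$ with $U(x)=\varphi_1+\int_0^x(1-\chi)\in[\varphi_1,\pi-\varphi_2]$. Since $23\sin^2(0.215)>1$, we have $\psi'+\psi^2=\chi/\sin^2U-1\le23\chi-1$. Furthermore $\psi(L)\ge-\cot\varphi_2$, and the claim follows.
\end{proof}

We shall also use Wirtinger's inequality, by which $q^1_\Sc(v)\ge0$ whenever $v\in H^1(\Sc)$ vanishes somewhere. The Cauchy--Schwarz inequality will mostly be applied in the form
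\begin{equation}\label{eq:CS}
\frac{\alpha_1^2}{C_1}+\frac{\alpha_2^2}{C_2}\ge\frac{(|\alpha_1|+|\alpha_2|)^2}{C_1+C_2},\qquad C_1,C_2>0 .
\end{equation}

\section{Choice of the amplitudes}\label{sec:ampl}

From now on we fix
\[
\ell_*:=0.775<\frac\pi4 .
\]
We first introduce weights which measure how close each component is to dominating. A vector $a\in[0,\infty)^3$ is called \emph{degenerate} if one of its entries vanishes and the other two are equal. We define
\[
\tau_m(a):=\begin{cases}
1,&\text{if }a_m>a_i+a_j,\\
0,&\text{if $a_m<|a_i-a_j|$ or $a$ is degenerate},\\[2pt]
\dfrac{a_m^2-(a_i-a_j)^2}{4a_ia_j},&\text{otherwise}.
\end{cases}
\]
In the last case $a_1,a_2,a_3$ are positive and are the sides of a possibly flat triangle. Then $\tau_m=\sin^2(\vartheta_m/2)$, where $\vartheta_m$ is the angle opposite to $a_m$. The function $\tau_m$ takes values in $[0,1]$, is lower semicontinuous, is continuous at nondegenerate points, and vanishes if $a_m=0$. The cosines of the angles of a triangle add up to at most $3/2$, hence
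\begin{equation}\label{eq:tausum}
\tau_1(a)+\tau_2(a)+\tau_3(a)\ge\tfrac34\qquad\text{for every nondegenerate }a .
\end{equation}
For a segregated triple, we write $\tau_m(x)$ for $\tau_m(a_1(x),a_2(x),a_3(x))$.

It is convenient to assume that
\begin{equation}\label{eq:generic}
\{x\in\Sc: a_i(x)=\lambda a_j(x)>0\}\ \text{ is a null set for all $i\ne j$ and $\lambda>0$.}
\end{equation}

\begin{lemma}\label{l:generic}
For all but countably many $\e\in\R$, the triple $\big(e^{n\e\cos2x}u_n\big)_{n=1,2,3}$ satisfies \eqref{eq:generic}.
\end{lemma}

\begin{proof}
If \eqref{eq:generic} fails for the modified triple and the indices $i,j$, then the original means satisfy $(\log(a_i/a_j))'=2(i-j)\e\sin2x$ on a subset of $\{a_ia_j>0\}$ of positive measure. Different values of $\e$ give subsets that are disjoint up to finitely many points. So only countably many values can occur.
\end{proof}

\begin{proposition}\label{p:choice}
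Assume \eqref{eq:generic}. There exist $c_1,c_2,c_3\ge0$ with $c_1+c_2+c_3=1$ such that, after replacing each $u_i$ with $c_iu_i$, one of the following holds.
\begin{itemize}
\item[\rm(S)] All dominated arcs have length at most $\ell_*$. Moreover, either $a_1,a_2,a_3$ have a common zero, or
\begin{equation}\label{eq:active}
\int_\Sc\tau_i\,dx\ge\ell_*\qquad\text{for }i=1,2,3 .
\end{equation}
\item[\rm(L)] For some $s\in(\ell_*,\pi/3]$, all dominated arcs have length at most $s$. Moreover, there are closed arcs $K_1,K_2,K_3$ with disjoint interiors and length at least $s$, such that $g_i\ge0$ on $K_i$ and $g_i=0$ on $\partial K_i$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Delta$ be the simplex of admissible amplitudes. For $c\in\Delta$, let $g_i^c$ and $\tau_i^c$ be associated with the triple $(c_1u_1,c_2u_2,c_3u_3)$. Let $\ell_i(c)$ be the largest length of a component of $\{g_i^c>0\}$, or $0$ if this set is empty, and define
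\[
M_i(c):=\int_\Sc\tau_i^c\,dx,\qquad \Phi_i(c):=\max\big\{\ell_i(c),\ \min\{M_i(c),\ell_*\}\big\}.
\]
Each $\Phi_i$ is bounded and lower semicontinuous, and vanishes where $c_i=0$. Also $\Phi_i\le M_i$, because $\tau_i^c=1$ on $\{g_i^c>0\}$.

The continuous functions $\Phi_i^n(c):=\inf_{c'\in\Delta}\{\Phi_i(c')+n|c-c'|\}$ are nonnegative and increase to $\Phi_i$. Lemma \ref{l:kkm}, applied to the sets $\{\Phi_i^n=\max_j\Phi_j^n\}$, provides $c^n\in\Delta$ at which $\Phi_1^n,\Phi_2^n,\Phi_3^n$ take a common value $s_n$. Along a subsequence, $c^n\to c$ and $s_n\to s$. Since $\Phi_i^k(c^n)\le s_n\le\Phi_i(c^n)$ for $k\le n$, we obtain
\begin{equation}\label{eq:limit}
\Phi_i(c)\le s\le\liminf_{n\to\infty}\Phi_i(c^n),\qquad i=1,2,3 .
\end{equation}
In particular, all dominated arcs for $c$ have length at most $s$.

Suppose that $s>\ell_*$. Then $\liminf_n\ell_i(c^n)\ge s$ for each $i$. Choose a longest component of each of the three disjoint sets $\{g_i^{c^n}>0\}$. Along a further subsequence, their closures converge to arcs $K_i$ with disjoint interiors and length at least $s$, whence $s\le\pi/3$. As $g_i^{c^n}\to g_i^c$ uniformly, (L) holds.

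Suppose now that $s\le\ell_*$ and that the functions $c_ia_i$ have no common zero. By \eqref{eq:generic}, the vector $(c_ia_i(x))_i$ is nondegenerate for a.e.\ $x$. Then \eqref{eq:tausum} gives $\max_iM_i(c)\ge\pi/4>\ell_*$, so $s=\ell_*$ by \eqref{eq:limit}. By dominated convergence,
\[
M_i(c)=\lim_{n\to\infty}M_i(c^n)\ge\liminf_{n\to\infty}\Phi_i(c^n)\ge\ell_*,
\]
which is \eqref{eq:active}.
\end{proof}

\section{The case of short arcs}\label{sec:short}

The aim of this section is the following result.

\begin{proposition}\label{p:short}
If {\rm(S)} holds, then $\sum_iQ(u_i)\ge0$.
\end{proposition}

\subsection{Reduction to pairs of horizontal circles}
Let
\[
\beta:=\sum_ig_i^+,\qquad r:=\sum_i|u_i-g_i^+|,\qquad D:=r_{\rm e},\qquad S:=r_{\rm o}.
\]
These functions are Lipschitz, and $D^2-S^2=rr^*\ge0$. In geometric terms, $r$ is the distance in the tripod between $(u_1,u_2,u_3)$ and its barycenter on the vertical circle.

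For fixed $\theta$, we say that $y\in\Sc$ is a \emph{pin} if $\min\{r,r^*\}\le\beta$ at $(y,\theta)$. The pins form a closed set, and
\begin{equation}\label{eq:pin}
0\le D\le\beta+|S|\qquad\text{at every pin.}
\end{equation}
If all the $u_i$ vanish at a point, then $r=\beta$ there. Hence, if $x$ is not a pin, exactly one component is positive at $(x,\theta)$ and exactly one at $(x,\theta+\pi)$. Their indices are constant on every arc free of pins. We define
\[
\chi(x,\theta):=\begin{cases}
0,&\text{if $x$ is a pin},\\
1,&\text{if $x$ is not a pin and the two indices coincide},\\
\tau_m(x),&\text{if $x$ is not a pin and the two indices are $i\ne j$},
\end{cases}
\]
and
\begin{equation}\label{eq:Pi}
\Pi(\theta):=q^0_\Sc(\beta)+q^1_\Sc(D)+\int_\Sc\big((\partial_xS)^2+23(1-\chi)S^2+23\chi D^2\big)\,dx .
\end{equation}

\begin{lemma}\label{l:pairs}
$\sum_iQ(u_i)\ge\av\Pi$.
\end{lemma}

\begin{proof}
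Fix $x$. If $g_i(x)>0$ for some $i$, let $w:=f_i-g_i$. If $\beta(x)=0$, the numbers $a_i(x)$ satisfy the triangle inequalities. Then there are complex numbers $\omega_i$ of modulus one with $\sum_i\omega_ia_i(x)=0$, and we let $w:=\sum_i\omega_iu_i$. In both cases $\av w=0$ and $|w|=r$. We claim that
\begin{equation}\label{eq:we}
|w_{\rm e}|^2\ge S^2+\chi\,rr^* .
\end{equation}
Indeed, $|w_{\rm e}|^2=S^2+rr^*\cos^2(\alpha/2)$, where $\alpha$ is the angle between $w$ and $w^*$. So we only need to consider points with $\chi>0$.

Let the two indices both be equal to $i$. If $g_i(x)\le0$, then clearly $\alpha=0$. If $g_i(x)>0$, then $w$ and $w^*$ are at least $-\beta$ and have modulus larger than $\beta$. Thus they are both positive, and again $\alpha=0$.

Let the indices be $i\ne j$, with $\tau_m(x)>0$. If $g_m(x)>0$, then $w$ and $w^*$ are both negative and $\alpha=0$. Otherwise $\beta(x)=0$, and $|\omega_ia_i+\omega_ja_j|=a_m$ yields $\cos^2(\alpha/2)=\tau_m(x)$. This proves \eqref{eq:we}.

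We have $r=|f_i-g_i|$ where $g_i>0$, and $r=\sum_iu_i$ where $\beta=0$. Therefore, for a.e.\ $x$,
\[
\sum_i\av{u_i^2}=\beta^2+\av{r^2},\qquad \sum_i\av{(\partial_xu_i)^2}=\beta'^2+\av{(\partial_xr)^2}.
\]
By \eqref{eq:vertical} and \eqref{eq:we},
\[
8\sum_i\av{(\partial_\theta u_i)^2}\ge8\av{r^2}+24\av{S^2}+23\av{\chi(D^2-S^2)} .
\]
We conclude by adding these relations, since $\av{r^2}=\av{D^2+S^2}$ and the same holds for the $x$-derivatives.
\end{proof}

It remains to show that $\Pi(\theta)\ge0$ for every $\theta$. We fix $\theta$ and omit it from the notation. Since $D^2\ge S^2$, replacing $\chi$ with $0$ on any set does not increase the right-hand side of \eqref{eq:Pi}.

The term $q^0_\Sc(\beta)$ is the sum of the nonnegative numbers $q^0_K(\beta)$ over the dominated arcs $K$. Let $t(y)$ be the distance from $y$ to $\{\beta=0\}$, so that $t(y)\le\ell_*/2$, and let $\Gamma:=\Gamma_{\ell_*}$. Lemma \ref{l:1d}(iii) gives
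\begin{equation}\label{eq:beta}
\beta(y)^2\le\Gamma(t(y))\,q^0_K(\beta)\qquad\text{for }y\in K .
\end{equation}
For $0\le t\le\ell_*/2$ we have
\begin{equation}\label{eq:Gnum}
\Gamma(t)\le\min\{0.3853,\ 1.38\,t,\ 0.179+0.59\,t\}.
\end{equation}
The first bound comes from \eqref{eq:Gamma} and the second from $\sin3\ell_*>0.728$. For the third, note that $\Gamma'(t)=\sin(3\ell_*-6t)/\sin3\ell_*$ crosses the value $0.59$ only once, from above. This happens at $t=0.3134\ldots$, where $\Gamma(t)-0.59\,t=0.1781\ldots$

\subsection{Configurations with a large weight or with distant pins}

\begin{lemma}\label{l:weight}
If $\int_\Sc\chi\ge0.51$, then $\Pi\ge0$.
\end{lemma}

\begin{proof}
Let $v$ be the rearrangement of $D$ given by Lemma \ref{l:rearr}, and let $J=[-0.255,0.255]$. Minimizing on $J$ and on its complement with the given boundary values, we find
\[
\Pi\ge q^1_{\Sc\setminus J}(v)+\int_J(v'^2+22v^2)\ge2\Big(\sqrt{22}\tanh(0.255\sqrt{22})-\cot0.255\Big)v(0.255)^2 .
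\]
The bracket is larger than $3.90-3.84>0$.
\end{proof}

\begin{lemma}\label{l:spread}
If two pins have distance at least $1.38$, or if every arc free of pins has length at most $\pi/2$, then $\Pi\ge0$.
\end{lemma}

\begin{proof}
Replace $\chi$ with $0$ and cut $\Sc$ at two or three pins. By Lemma \ref{l:1d}(i)--(ii),
\begin{equation}\label{eq:cut}
\Pi\ge q_\Sc^0(\beta)+\sum_y\Big[\Big(N\big(\tfrac{L_y}2\big)+N\big(\tfrac{L'_y}2\big)\Big)S(y)^2-\Big(\tan\tfrac{L_y}2+\tan\tfrac{L'_y}2\Big)D(y)^2\Big],
\end{equation}
where $y$ runs over the chosen pins and $L_y,L_y'$ are the lengths of the two arcs adjacent to $y$.

Let two pins have distance $L\in[1.38,\pi/2]$. They do not lie in the same dominated arc, and $N(0.69)>4.783$. By \eqref{eq:CS}, \eqref{eq:pin}, \eqref{eq:beta} and \eqref{eq:Gnum}, the right-hand side of \eqref{eq:cut} is nonnegative, because
\[
\frac1{2\cdot4.783}+0.3853<0.49<\frac{\sin L}2=\frac1{\tan\frac L2+\cot\frac L2}.
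\]

We may now assume that all distances between pins are smaller than $1.38$. Under the second hypothesis, all arcs free of pins are then shorter than $1.38$. Take any pin, together with the two endpoints of the maximal arc free of pins that contains its antipode. These three pins cut $\Sc$ into arcs with lengths in $(0.38,1.38)$. At each of them $L_y+L'_y>1.76$, so the coefficient of $S(y)^2$ in \eqref{eq:cut} is at least $N(0.19)+N(0.44)>8$.

If $y$ does not share a dominated arc with another chosen pin, its term is controlled as above, since
\[
\big(\tfrac18+0.3853\big)\cdot2\tan0.69<0.85 .
\]
Suppose that $y$ and $y'$ lie in the same dominated arc $K$. Then the third pin is not in $K$, the arc joining $y$ to $y'$ has length in $(0.38,\ell_*)$, and $t(y)+t(y')\le0.395$. Hence $\beta(y)^2+\beta(y')^2\le0.546\,q^0_K(\beta)$. Both terms are controlled, since
\[
\big(\tfrac18+0.546\big)\big(\tan0.69+\tan\tfrac{\ell_*}2\big)<0.83 . \qedhere
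\]
\end{proof}

\subsection{Configurations with clustered pins}
In the remaining situation all pins lie in a short arc. Its endpoints will provide Robin terms for $D$ on the complementary arc, and the next lemma estimates their size.

\begin{lemma}\label{l:robin}
For $L\in[0.265,1.38]$ and $t\in[0,\ell_*/2]$,
\begin{align}
\Big(\frac1{N(L/2)+N(t)}+\Gamma(t)\Big)^{-1}-\tan\frac L2&\ge\cot\Big(\frac{\ell_*}2+t\Big),\label{eq:rob1}\\
\Big(\frac1{N(L/2)}+2.76\,t\Big)^{-1}-\tan\frac L2+15.9\,t&\ge\cot\frac{\ell_*}2 .\label{eq:rob2}
\end{align}
\end{lemma}

\begin{proof}
We use the values $N(0.1325)>2.694$, $N(0.17)>3.225$, $N(0.69)>4.783$ and $\cot(\ell_*/2)<2.451$.

The left-hand side of \eqref{eq:rob1} is concave in $L$, so it suffices to treat $L=0.265$ and $L=1.38$. The inequality is equivalent to
\[
\frac1{N(L/2)+N(t)}+\Gamma(t)\le R_L(t):=\frac1{\tan\frac L2+\cot(\frac{\ell_*}2+t)} .
\]
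We have $R_L'\ge\cos^2(L/2)>0.59$, $R_{0.265}(0)>0.386$ and $R_{1.38}(0)>0.305$. It is therefore enough to bound
\[
B_L(t):=\frac1{N(L/2)+N(t)}+\Gamma(t)-0.59\,t
\]
by these two numbers. For $t\ge0.17$, \eqref{eq:Gnum} gives $B_{0.265}(t)\le0.169+0.179$ and $B_{1.38}(t)\le0.125+0.179$. For $t\le0.17$, it bounds $B_L$ by the convex function $(N(L/2)+N(t))^{-1}+0.79\,t$. The values of the latter at $t=0$ and $t=0.17$ are at most $0.372$ if $L=0.265$, and at most $0.26$ if $L=1.38$. This proves \eqref{eq:rob1}.

Since $z^{-1}+5.76\,z\ge4.8$ for $z>0$ and $5.76\cdot2.76<15.9$, the left-hand side of \eqref{eq:rob2} is at least
\[
4.8-\frac{5.76}{N(L/2)}-\tan\frac L2 .
\]
This is concave in $L$ and exceeds $2.52$ at both endpoints.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:short}]
If $a_1,a_2,a_3$ have a common zero, then $D$ vanishes there and $\Pi\ge0$ by Wirtinger's inequality. So we assume \eqref{eq:active}. If there is at most one pin, then $\int_\Sc\chi\ge\ell_*$ and Lemma \ref{l:weight} applies.

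By Lemmas \ref{l:weight} and \ref{l:spread}, we are left with the following situation. There is an open arc $A$ free of pins, whose complement $J$ has length $L<1.38$ and has two pins $y_1,y_2$ as endpoints. Moreover $\int_A\chi<0.51$. It follows that $\chi=\tau_m$ on $A$ for some $m$. By \eqref{eq:active},
\begin{equation}\label{eq:J}
L\ge\int_J\tau_m>0.265 .
\end{equation}
For $n=1,2$, let $t_n:=t(y_n)$ and let $A_n\subset A$ be the arc of length $t_n$ adjacent to $y_n$. The arcs $A_1$ and $A_2$ are disjoint. We replace $\chi$ with $0$ on $J$. By Lemma \ref{l:1d},
\[
q^1_J(D)+q^2_J(S)\ge\sum_{n=1,2}\Big(N\big(\tfrac L2\big)S(y_n)^2-\tan\tfrac L2\,D(y_n)^2\Big).
\]
We distinguish two kinds of endpoints.

\emph{First kind: $g_m(y_n)\le0$.} If $t_n>0$, then $y_n$ lies in a dominated arc $K$ on which $\tau_m=0$. This arc is too short to contain $A$, and it does not contain $J$, by \eqref{eq:J}. So it does not contain the other endpoint, and $|K\cap J|\ge t_n$. Since $\chi=0$ on $A_n$, the functional $\Pi$ contains the term $q^2_{A_n}(S)\ge N(t_n)S(y_n)^2$.

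We add this term and $q^0_K(\beta)$ to the contribution of $J$ at $y_n$. By \eqref{eq:CS}, \eqref{eq:pin}, \eqref{eq:beta} and \eqref{eq:rob1}, the sum is at least
\[
\cot\varphi_n\,D(y_n)^2,\qquad\varphi_n:=\tfrac{\ell_*}2+t_n .
\]
If $t_n=0$, the same bound holds for the contribution of $J$ alone.

\emph{Second kind: $g_m(y_n)>0$.} Let $K$ be the dominated arc containing $y_n$. As it may contain both endpoints, we only add $\frac12q^0_K(\beta)$ to the contribution of $J$ at $y_n$. By \eqref{eq:Gnum}, the sum is at least $\rho D(y_n)^2$, where
\[
\rho:=\Big(\frac1{N(L/2)}+2.76\,t_n\Big)^{-1}-\tan\frac L2\ge-0.83 .
\]
On $A_n$ we now have $\chi=1$. We apply \eqref{eq:riccati} there with $\psi(d)=\min\{\rho+15.9\,d,\ \cot(\ell_*/2)\}$, where $d$ is the distance from $y_n$. Then $\psi'+\psi^2\le15.9+2.451^2<22$, and $\psi(t_n)=\cot(\ell_*/2)$ by \eqref{eq:rob2}. If $y_n'$ is the other endpoint of $A_n$, we obtain
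\[
\rho D(y_n)^2+\int_{A_n}(D'^2+22D^2)\ge\cot\varphi_n\,D(y_n')^2,\qquad\varphi_n:=\tfrac{\ell_*}2 .
\]

Let $A'$ be obtained from $A$ by removing $A_n$ for each endpoint of the second kind, and set $y_n':=y_n$ for each endpoint of the first kind. No term of $\Pi$ has been used twice, so
\[
\Pi\ge q^1_{A'}(D)+23\int_{A'}\tau_mD^2+\cot\varphi_1\,D(y_1')^2+\cot\varphi_2\,D(y_2')^2 .
\]
Let $\bar t$ be the sum of the $t_n$ over the endpoints of the first kind. We have seen that $\int_J\tau_m\le L-\bar t$. Hence, by \eqref{eq:active},
\[
\int_{A'}(1-\tau_m)\le\pi-L-\int_\Sc\tau_m+\int_J\tau_m\le\pi-\ell_*-\bar t=\pi-\varphi_1-\varphi_2 .
\]
Lemma \ref{l:1d}(iv) gives $\Pi\ge0$, and Lemma \ref{l:pairs} completes the proof.
\end{proof}

\section{The case of long arcs}\label{sec:long}

We now turn to the second alternative, which includes the strips themselves.

\begin{proposition}\label{p:long}
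If {\rm(L)} holds, then $\sum_iQ(u_i)\ge0$.
\end{proposition}

\subsection{A formulation with three cuts}
Let $\delta_m\ge0$ be the length of the gap between $K_i$ and $K_j$, and let $p_m$ be its midpoint. Then
\begin{equation}\label{eq:delta}
\delta_1+\delta_2+\delta_3\le\delta:=\pi-3s<0.817 .
\end{equation}
The points $p_1,p_2,p_3$ cut $\Sc$ into closed arcs $I_i\supset K_i$, where $I_i$ has endpoints $p_j$ and $p_m$. On $I_i$ we use the function $f_i$, and write
\[
f_i=g_i+h_i+o_i,\qquad o_i:=(f_i)_{\rm o},\qquad h_i:=(f_i)_{\rm e}-g_i .
\]
By \eqref{eq:vertical},
\begin{equation}\label{eq:three}
\sum_iQ(u_i)\ge\sum_i\Big(q^0_{I_i}(g_i)+\av{q^1_{I_i}(o_i)+q^2_{I_i}(h_i)}\Big).
\end{equation}

If $f_i+f_j$ vanished on each cut $\{x=p_m\}$, the three pieces would glue, after sign changes, to an antiperiodic function. In general $f_i+f_j=-2u_m$. To describe this defect, we fix an order of $i,j$ for each $m$ and define the following functions of $\theta$, at $x=p_m$:
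\[
\zeta_m:=(u_m)_{\rm e},\qquad\sigma_m:=(u_m)_{\rm o},\qquad\xi_m:=(u_i-u_j)_{\rm e},\qquad\eta_m:=(u_i-u_j)_{\rm o}.
\]
Let $\bar\zeta_m:=\av{\zeta_m}$ and $\bar\xi_m:=\av{\xi_m}$. At $x=p_m$ we have
\begin{equation}\label{eq:traces}
\begin{gathered}
g_i=\bar\xi_m-\bar\zeta_m,\qquad g_j=-\bar\xi_m-\bar\zeta_m,\qquad o_i=\eta_m-\sigma_m,\qquad o_j=-\eta_m-\sigma_m,\\
h_i^2+h_j^2=2(\zeta_m-\bar\zeta_m)^2+2(\xi_m-\bar\xi_m)^2 .
\end{gathered}
\end{equation}
Clearly $|\sigma_m|\le\zeta_m$. We say that $p_m$ is \emph{defective} at $\theta$ if $\zeta_m(\theta)>0$. In that case $u_i-u_j$ vanishes at $(p_m,\theta)$ or at $(p_m,\theta+\pi)$, so
\begin{equation}\label{eq:etaxi}
|\eta_m|=|\xi_m| .
\end{equation}
If $p_m$ is not defective, then $o_i=-o_j$ at $p_m$. If $\delta_m=0$, then $g_i(p_m)=g_j(p_m)=0$, so $\zeta_m\equiv0$ and $p_m$ is never defective.

Next we split the energy of the means. By Lemma \ref{l:1d}(iii), $G_i:=q^0_{K_i}(g_i)\ge0$. Let $\delta_m>0$ and set
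\[
\gamma_m:=6\cot\frac{3\delta_m}2,\qquad\mu_m:=\frac19+\frac1{\gamma_m}.
\]
Consider the half of the gap lying between $K_i$ and $p_m$, and let $d$ be the distance from $K_i$. There
\begin{equation}\label{eq:split}
g_i=g_i(p_m)\frac{\sin3d}{\sin(3\delta_m/2)}+\tilde g_i,
\end{equation}
where $\tilde g_i$ vanishes at both ends. The form $q^0$ of $g_i$ on this half equals $\frac12\gamma_mg_i(p_m)^2+q^0(\tilde g_i)$. By \eqref{eq:traces}, the whole gap therefore contributes
\[
\gamma_m\bar\zeta_m^2+E_m,\qquad\text{where }E_m:=\gamma_m\bar\xi_m^2+q^0(\tilde g_i)+q^0(\tilde g_j)\ge\gamma_m\bar\xi_m^2 .
\]
If $\delta_m=0$, we put $E_m:=0$.

We now distribute the energy $\gamma_m\bar\zeta_m^2+G_m$ among the heights $\theta$ in proportion to the defect $\zeta_m(\theta)$. Precisely, let
\begin{equation}\label{eq:P}
P(\theta):=\sum_i\big(q^1_{I_i}(o_i)+q^2_{I_i}(h_i)\big)+\sum_mE_m+\sum_{m:\,\bar\zeta_m>0}\Big(\gamma_m\bar\zeta_m+\frac{G_m}{\bar\zeta_m}\Big)\zeta_m .
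\end{equation}
The right-hand side of \eqref{eq:three} equals $\av P$. So it suffices to prove that $P(\theta)\ge0$ for each fixed $\theta$.

Since $|I_i|\ge\ell_*$ and $N(\ell_*/2)>4.5$, the term $q^2_{I_i}(h_i)$ is at least $4.5$ times the sum of the squares of the boundary values of $h_i$. In view of \eqref{eq:traces}, the two arcs adjacent to $p_m$ provide at that point the quantity
\begin{equation}\label{eq:nine}
9(\zeta_m-\bar\zeta_m)^2+9(\xi_m-\bar\xi_m)^2 .
\end{equation}
At a defective point we have
\begin{equation}\label{eq:mu}
\gamma_m\bar\xi_m^2+9(\xi_m-\bar\xi_m)^2\ge\frac{\xi_m^2}{\mu_m},\qquad
\gamma_m\bar\zeta_m\zeta_m+9(\zeta_m-\bar\zeta_m)^2\ge\frac{\zeta_m^2}{\mu_m}.
\end{equation}
The first inequality is \eqref{eq:CS}. The second follows from \eqref{eq:CS} if $\zeta_m\ge\bar\zeta_m$, and from $\gamma_m\ge1/\mu_m$ otherwise.

\subsection{No defect or several defects}

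\begin{lemma}\label{l:several}
If the number of defective points is not one, then $P\ge0$.
\end{lemma}

\begin{proof}
Let $v:=|o_i|$ on $I_i$. This function is continuous across non-defective points. If no point is defective, then $v$ vanishes somewhere, since three sign changes around the circle are incompatible with each $o_i$ having a strict sign. In this case Wirtinger's inequality gives $P\ge0$.

Let at least two points be defective. By \eqref{eq:traces}, \eqref{eq:etaxi}, \eqref{eq:nine} and \eqref{eq:mu},
\[
P\ge\sum_iq^1_{I_i}(o_i)+\sum_{p_m\text{ defective}}\cot\varphi_m\,\big(o_i(p_m)^2+o_j(p_m)^2\big),
\]
where
\[
\varphi_m:=\arctan(2\mu_m)=\arctan\Big(\frac29+\frac13\tan\frac{3\delta_m}2\Big)>0.215 .
\]
If $\delta_m\le0.41$, then $\varphi_m-\delta_m/2\le\frac29+\frac13\tan0.615-0.205<0.26$. If $\delta_m\in[0.41,0.7]$, then $\varphi_m<0.68$, and if $\delta_m\in[0.7,0.817]$, then $\varphi_m<0.86$. In both of the latter cases $\varphi_m-\delta_m/2<0.51$.

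By \eqref{eq:delta}, at most one gap is longer than $0.41$. An arc between two consecutive defective points $p_m$ and $p_n$ thus has length at most
\[
\pi-\ell_*-\frac{\delta_m+\delta_n}2\le\pi-\varphi_m-\varphi_n .
\]
We conclude by applying Lemma \ref{l:1d}(iv), with $\chi=0$, to $v$ on each of these arcs.
\end{proof}

\subsection{A single defect}
Assume that only $p_1$ is defective. Then $\delta\ge\delta_1>0$. We drop the index $1$ from $\zeta,\sigma,\xi,\eta,\gamma,\mu$. Since $P(\theta+\pi)=P(\theta)$, we may assume that $\sigma\ge0$.

\begin{lemma}\label{l:single}
There is $y\in I_1$ such that, denoting by $L$ the distance from $y$ to $p_1$,
\begin{equation}\label{eq:loss}
\sum_iq^1_{I_i}(o_i)\ge-4\zeta|\xi|\cot L-\frac{4\zeta}{\sin L}\big(g_1^+(y)+|h_1(y)|\big).
\end{equation}
\end{lemma}

\begin{proof}
If $f_1^*$ were negative on the whole of $I_1$, then by connectedness one of $u_2^*,u_3^*$ would be positive on $I_1$. This would make $p_2$ or $p_3$ defective. So there is $y\in I_1$ with $f_1^*(y)\ge0$, that is,
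\[
o_1(y)\le g_1(y)+h_1(y).
\]
Let $v:=o_1$ on $I_1$, $v:=-o_2$ on $I_2$ and $v:=-o_3$ on $I_3$. This function is continuous except at $p_1$, where its one-sided values are $\sigma\pm\eta$. We apply Lemma \ref{l:1d}(i) on the two arcs joining $p_1$ to $y$, of lengths $L$ and $\pi-L$. The terms containing $v(y)^2$ cancel, and we obtain
\[
\sum_iq^1_{I_i}(o_i)\ge-4\sigma|\eta|\cot L-\frac{4\sigma\,o_1(y)}{\sin L}.
\]
Now \eqref{eq:loss} follows from $0\le\sigma\le\zeta$ and \eqref{eq:etaxi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:long}]
By Lemma \ref{l:several}, we only have to treat the situation of Lemma \ref{l:single}. We shall find numbers $\Gamma_0\ge0$ and $C>0$ such that
\begin{equation}\label{eq:GC}
g_1^+(y)+|h_1(y)|\le\sqrt{\Gamma_0G_1}+\sqrt{CR},\qquad R:=q^2_{I_1}(h_1)+E_2+E_3 .
\end{equation}
Given these, Young's inequality bounds the absolute value of the right-hand side of \eqref{eq:loss} by
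\[
\frac{\xi^2}\mu+R+\frac{G_1}{\bar\zeta}\,\zeta+\frac{4\Gamma_0}{\sin^2L}\,\bar\zeta\zeta+B\zeta^2,\qquad
B:=\frac{4C}{\sin^2L}+4\mu\cot^2L .
\]
At $p_1$, the quantity \eqref{eq:nine} uses only $h_2$ and $h_3$. Hence \eqref{eq:P} and the first inequality in \eqref{eq:mu} yield
\[
P\ge\Big(\gamma-\frac{4\Gamma_0}{\sin^2L}\Big)\bar\zeta\zeta+9(\zeta-\bar\zeta)^2-B\zeta^2 .
\]
For any $\gamma_0$ we have $\gamma_0\bar\zeta\zeta+9(\zeta-\bar\zeta)^2\ge(\gamma_0-\gamma_0^2/36)\zeta^2$. It is therefore enough to exhibit $\gamma_0$ with
\begin{equation}\label{eq:crit}
\gamma_0\le\gamma-\frac{4\Gamma_0}{\sin^2L}\qquad\text{and}\qquad B\le\gamma_0-\frac{\gamma_0^2}{36}.
\end{equation}

Let $y$ divide $I_1$ into arcs of lengths $L'$ and $L''$. By Lemma \ref{l:1d}(ii),
\begin{equation}\label{eq:Ch}
h_1(y)^2\le C'\,q^2_{I_1}(h_1),\qquad C':=\frac1{N(L')+N(L'')}\le\frac1{N(\ell_*)}<0.21 .
\end{equation}

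\smallskip
\emph{Case 1: $y\notin K_1$.} Then $y$ lies between $K_1$ and one of $p_2,p_3$, say $p_2$. By \eqref{eq:traces} and \eqref{eq:split}, $g_1(y)\le|\bar\xi_2|+|\tilde g_1(y)|$. Lemma \ref{l:1d}(iii), \eqref{eq:Gamma} and \eqref{eq:CS} give
\[
g_1^+(y)^2\le\tfrac16\big(\tan\tfrac{3\delta_2}2+\tan\tfrac{3\delta_2}4\big)E_2 .
\]
So \eqref{eq:GC} holds with
\[
\Gamma_0=0,\qquad C=0.21+\tfrac16\big(\tan\tfrac{3\delta_2}2+\tan\tfrac{3\delta_2}4\big).
\]
Each of the two arcs from $p_1$ to $y$ has length at least $\ell_*+(\delta_1+\delta_2)/2$, and so the same bound holds for $L$. Using $\delta_1+\delta_2<0.817$ and monotonicity, we obtain the following bounds. In each row, $\gamma_0$ is the stated lower bound for $\gamma$.
\[
\begin{array}{l|ccc|cc}
\text{range}&\gamma\ge&C\le&L\ge&B\le&\gamma_0-\gamma_0^2/36\ge\\ \hline
\delta_1\le0.5,\ \delta_2\le0.42&6.44&0.386&0.775&4.27&5.28\\
\delta_1\le0.5,\ \delta_2\ge0.42&6.44&0.791&0.985&5.03&5.28\\
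0.5\le\delta_1\le0.7&3.44&0.337&1.025&2.44&3.11\\
0.7\le\delta_1\le0.817&2.158&0.255&1.125&1.78&2.02
\end{array}
\]
Thus \eqref{eq:crit} holds in this case.

\smallskip
\emph{Case 2: $y\in K_1$.} Let $t\le s/2$ be the distance from $y$ to $\{g_1=0\}$, and put
\[
z:=\frac s2-t\in\Big[0,\frac\pi6\Big],\qquad\e:=\frac{\delta-\delta_1}2\ge0 .
\]
By Lemma \ref{l:1d}(iii), \eqref{eq:Gamma} and \eqref{eq:Ch}, inequality \eqref{eq:GC} holds with
\[
\Gamma_0=\tfrac16\cot\tfrac\delta2\,\cos^23z,\qquad C=C' .
\]
Each arc from $p_1$ to $y$ contains half of the gap at $p_1$, one of $K_2,K_3$, and a part of $K_1$ of length at least $t$. Hence
\begin{equation}\label{eq:L}
L\ge\frac{\delta_1}2+s+t=\frac\pi2-z-\e,\qquad\text{and in particular}\quad L\ge\ell_*+\frac{\delta_1}2 .
\end{equation}
The function $\e'\mapsto\cot(\delta_1/2+\e')/\cos^2(z+\e')$ decreases on $[0,\e]$. Indeed, its logarithmic derivative is at most $-2/\sin0.817+2\cot\ell_*<0$. Since $\cos3z/\cos z=2\cos2z-1$, it follows that
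\begin{equation}\label{eq:F}
\gamma-\frac{4\Gamma_0}{\sin^2L}\ge F(\delta_1,z):=6\cot\frac{3\delta_1}2-\frac23(2\cos2z-1)^2\cot\frac{\delta_1}2 .
\end{equation}
The function $F$ is increasing in $z$. It is decreasing in $\delta_1$, because $\sin(3\delta_1/2)\le3\sin(\delta_1/2)$.

We have $L'+L''\ge\ell_*$ and $L',L''\ge t\ge\ell_*/2-z$. For $z\le\ell_*/2$, the concavity of $N$ therefore improves \eqref{eq:Ch} to
\begin{equation}\label{eq:Cz}
C\le\frac1{N(\ell_*/2-z)+N(\ell_*/2+z)}\le0.1044+0.00508\cosh(9.6\,z).
\end{equation}
Finally, $\e\le0.0735$ whenever $\delta_1\ge0.67$. Evaluating \eqref{eq:Ch}--\eqref{eq:Cz} at the appropriate ends of each range, we find the following bounds, where $\gamma_0$ is a lower bound for $F$.
\[
\begin{array}{l|cccc|cc}
\text{range}&\gamma\ge&\gamma_0&C\le&L\ge&B\le&\gamma_0-\gamma_0^2/36\ge\\ \hline
\delta_1\le0.5&6.44&3.82&0.21&0.775&2.83&3.41\\
0.5\le\delta_1\le0.67&3.81&1.89&0.21&1.025&1.71&1.79\\
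\delta_1\ge0.67,\ z\le0.1&2.158&0.617&0.1121&1.397&0.54&0.60\\
\delta_1\ge0.67,\ 0.1\le z\le0.2&2.158&0.737&0.1222&1.297&0.71&0.72\\
\delta_1\ge0.67,\ 0.2\le z\le0.28&2.158&1.065&0.1420&1.217&0.96&1.03\\
\delta_1\ge0.67,\ 0.28\le z\le0.35&2.158&1.414&0.1777&1.147&1.33&1.35\\
\delta_1\ge0.67,\ z\ge0.35&2.158&1.725&0.21&1.110&1.62&1.64
\end{array}
\]
So \eqref{eq:crit} holds in this case as well. We have shown that $P(\theta)\ge0$ for every $\theta$, and the proposition follows from \eqref{eq:three}.
\end{proof}

\section{Proof of Theorems \ref{t:torus}, \ref{t:cylinder} and \ref{t:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $Q(u_i)<0$ for $i=1,2,3$. These strict inequalities survive the modification of Lemma \ref{l:generic} if $\e$ is small, so we may assume \eqref{eq:generic}. Let $c_1,c_2,c_3$ be given by Proposition \ref{p:choice}. Propositions \ref{p:short} and \ref{p:long} imply that $\sum_ic_i^2Q(u_i)\ge0$. This is a contradiction, since the $c_i$ are not all zero.
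\end{proof}

\begin{proof}[Proof of Theorem \ref{t:torus}]
We identify $T_b$ with $\T$ through $x=\pi x_1$ and $\theta=2\pi x_2/b$. Then
\begin{equation}\label{eq:scale}
\frac1{\pi b}\int_{T_b}\big(|\nabla v|^2-9\pi^2v^2\big)=Q(v)+\Big(\frac4{b^2}-8\Big)\int_\Sc\av{(\partial_\theta v)^2}\,dx .
\end{equation}

Let $b\le1/\sqrt2$. If a $3$-partition had energy below $9\pi^2$, each cell would support a nonnegative Lipschitz function with $Q<0$, by \eqref{eq:scale}. This contradicts Theorem \ref{t:main}. Hence $\mathfrak L_3(T_b)=9\pi^2$ and the strips are minimal.

For $b>1/\sqrt2$ we recall the argument of \cite{BL}. The function
\[
w=\sin3x+\tfrac14\cos x\cos\theta
\]
changes sign under $x\mapsto x+\pi$ and solves $\partial_x^2w+8\partial_\theta^2w+9w=0$. For each $\theta$, it has exactly one zero in each of the three arcs of $\{|\sin3x|\le1/4\}\subset\Sc$, on which $\partial_xw\ne0$. Thus $\{|w|>0\}$ has three components in $\T$. The restriction of $|w|$ to each of them has $Q=0$ and depends on $\theta$. By \eqref{eq:scale}, all three components have first eigenvalue below $9\pi^2$, so the strips are not minimal.

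Finally, let $b<1/\sqrt2$ and let $\Omega_1,\Omega_2,\Omega_3$ be a minimal partition, with nonnegative first eigenfunctions $u_i$ extended by zero. By Theorem \ref{t:main} and density, $Q(u_i)\ge0$ for some $i$, say $i=1$. Then \eqref{eq:scale} shows that $\lambda_1(\Omega_1)=9\pi^2$ and that $u_1$ depends only on $x_1$. Since $u_1$ is positive on the connected set $\Omega_1$ and vanishes a.e.\ outside it, $\Omega_1$ is a subset of full measure of a strip. The equation for $u_1$ shows that this strip has width $1/3$.

The cells $\Omega_2$ and $\Omega_3$ lie in the complementary strip of width $2/3$. Its Dirichlet eigenvalues are $\pi^2(9m^2/4+4n^2/b^2)$, with $m\ge1$ and $n\in\Z$. The second one is $9\pi^2$ and is simple. A nontrivial combination of $u_2$ and $u_3$ which is orthogonal to the first eigenfunction of this strip has Rayleigh quotient at most $9\pi^2$, so it is a second eigenfunction. Therefore $\Omega_2$ and $\Omega_3$ are the two halves of the strip, up to null sets.
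\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cylinder}]
Even reflection across $\{x_2=0\}$ identifies functions on $C_h$ with even functions on $T_{2h}$. It preserves Rayleigh quotients and the relations $u_iu_j\equiv0$. So Theorem \ref{t:main} and \eqref{eq:scale} give $\mathfrak L_3(C_h)=9\pi^2$ whenever $2h\le1/\sqrt2$.

The function $w$ of the previous proof is even in $\theta$. It therefore provides a $3$-partition of $C_h$ with energy below $9\pi^2$ when $2h>1/\sqrt2$. The proof of uniqueness is unchanged, the eigenvalues of the complementary strip now being $\pi^2(9m^2/4+n^2/h^2)$ with $m\ge1$ and $n\ge0$.
\end{proof}

\appendix
\section{}\label{sec:app}

We state here the two classical results quoted above. The first is the planar case of the theorem of Knaster, Kuratowski and Mazurkiewicz \cite{KKM}.

\begin{lemma}\label{l:kkm}
Let $\Delta=\{c\in[0,\infty)^3:c_1+c_2+c_3=1\}$ and let $F_1,F_2,F_3$ be closed subsets of $\Delta$. Suppose that every $c\in\Delta$ belongs to $F_i$ for some $i$ with $c_i>0$. Then $F_1\cap F_2\cap F_3\ne\emptyset$.
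\end{lemma}

The second combines the P\'olya--Szeg\H{o} inequality on the circle, for which we refer to \cite{Ba}, with the bathtub principle \cite[Theorem 1.14]{LL}.

\begin{lemma}\label{l:rearr}
Let $D\in H^1(\Sc)$ be nonnegative. Let $v$ be the function on $\Sc=[-\pi/2,\pi/2]$ which is equimeasurable with $D$, even, and nondecreasing in $|x|$. Then $v\in H^1(\Sc)$, $\int v^2=\int D^2$ and $\int v'^2\le\int D'^2$. Moreover, if $0\le\chi\le1$ and $\int\chi\ge2\rho$, then $\int\chi D^2\ge\int_{-\rho}^{\rho}v^2$.
\end{lemma}

\end{document}
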